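\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\underline\alpha}
\newcommand{\au}{\overline\alpha}

\title{A Sharp Criterion for the Global Exact Controllability of a Quasilinear Parabolic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the equation $y_t-\Delta a(y)=mu+f$, with Dirichlet boundary conditions and a control on an arbitrary open subset, is exactly controllable from all bounded initial data.

Suppose, for instance, that $a$ is odd and is convex or concave near $+\infty$. If $\int^\infty a(s)s^{-2}\,ds$ diverges, the equation is globally exactly controllable to trajectories in every time. If it converges, the equation is globally controllable in no time, and the radius of local controllability in small time $T$ lies between $e^{-C/T}$ and $e^{-c/T}$. Thus $a(s)\sim s/\log^p|s|$ is globally controllable exactly when $p\le1$. For general $a$ we also prove local controllability when only the potential of the initial error is small.
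\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement and Main Result}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^2$ boundary. Let $m$ be the characteristic function of a nonempty open set $\omega\subset\subset\Omega$. We study
\begin{equation}\label{dif}
y_t-\Delta a(y)=mu+f\ \text{ in }Q=\Omega\times(0,T),\qquad y|_{\partial\Omega}=0,\quad y(0)=y_0 .
\end{equation}
Here $f\in L^q(\Omega)$ with $q>n$, and $a\in C^2(\R)$ satisfies $a(0)=0$, $a'>0$ and $a(\R)=\R$. Initial data and controls are always bounded, and $\|\cdot\|$ is the supremum norm. A \emph{trajectory} is a solution with $u=0$. If $G$ is the inverse of $-\Delta$ with Dirichlet conditions, the stationary trajectory is $y_s=a^{-1}(Gf)\in C^1(\ov\Omega)$.

Beceanu \cite{B} proved that $y_0$ can be steered to $y_s$ in time $T$ when $y_0-y_s$ is small in $W^{1,n}_0(\Omega)\cap C(\ov\Omega)$. We show that the need for smallness is decided by the growth of $a$. For $s>0$ put
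\[
a_\pm(s)=|a(\pm s)|,\qquad d(s)=\inf_{0<|r|\le s}\frac{a(r)}r .
\]

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{O}
\int_1^\infty\frac{d(s)}s\,ds=\infty
\end{equation}
and that at least one of the following holds:
\begin{itemize}
\item[(A)] $a_+/a_-$ is bounded above and below on $[1,\infty)$;
\item[(B)] $a_\pm(s)/s\le C a_\pm(r)/r$ for $1\le r\le s$ and both signs;
\item[(C)] $\int_1^\infty ds/a_\sigma(s)<\infty$ for some sign $\sigma$.
\end{itemize}
Then for every $T>0$, every $y_0\in L^\infty(\Omega)$ and every trajectory $\ov y$ there is $u\in L^\infty(Q)$ such that $y(T)=\ov y(T)$.
\end{theorem}

The diffusivity $a'$ may be unbounded, and it may tend to zero at infinity. The next theorem requires no growth condition.

\begin{theorem}\label{local}
Let $0<T\le1$ and let $\ov y$ be a trajectory with $\|\ov y\|_{W^{1,\infty}(Q)}\le K$, for example $y_s$. There is $C=C(a,f,K,\Omega,\omega)$ such that, if
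\[
\beta:=\|G(y_0-\ov y(0))\|\le e^{-C/T},
\]
then some control with $\|u\|\le e^{C/T}\beta$ gives $y(T)=\ov y(T)$.
\end{theorem}

In particular, smallness in $L^p(\Omega)$ for one $p>n/2$ is enough. In the opposite direction we have:

\begin{theorem}\label{neg}
Assume that $\int_1^\infty a_+(s)s^{-2}\,ds<\infty$.
\begin{itemize}
\item[(i)] There are $\zeta\in C_c^\infty(\Omega)$ and $c>0$ such that, for all small $T$, the state $y_s-e^{-c/T}\zeta$ cannot be steered to $y_s$ in time $T$.
\item[(ii)] There is a time in which every $y_0$ can be steered to $y_s$ if and only if $\int_1^\infty ds/a_-(s)<\infty$.
\end{itemize}
The same holds with the two signs exchanged.
\end{theorem}

\begin{corollary}\label{iff}
Assume that (A) holds and that $a(s)/s$ is monotone for large $s>0$. (This is so if $a$ is odd and is convex or concave near $+\infty$.)
\begin{itemize}
\item[(i)] If $\int_1^\infty a(s)s^{-2}\,ds=\infty$, then \eqref{dif} is globally exactly controllable to trajectories in every time.
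\item[(ii)] Otherwise there is no time in which all $y_0$ can be steered to $y_s$, and the best smallness constant in the theorem of \cite{B} lies between $e^{-C/T}$ and $e^{-c/T}$ for small $T$.
\end{itemize}
\end{corollary}

The theorems also classify power growth $a_\pm(s)\sim s^{p_\pm}$, $p_\pm>0$. The infimum of the times of global controllability to $y_s$ is zero if $\min p_\pm\ge1$. It is positive and finite if $\min p_\pm<1<\max p_\pm$. It is infinite in the remaining cases.

One might expect that, for every $a$, small-time global controllability is equivalent to the divergence of both integrals $\int^\infty a_\pm(s)s^{-2}ds$. This is false.

\begin{proposition}\label{counter}
There is a function $a$, with $a_\pm$ concave and $\int_1^\infty a_\pm(s)s^{-2}ds=\infty$ for both signs, such that for $f=0$ the state $y_0=1$ cannot be steered to $0$ in small time.
\end{proposition}

\begin{remark}
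We do not obtain a necessary and sufficient condition for completely general $a$. In particular, we do not know whether \eqref{O} suffices without (A), (B) or (C). The proof of Theorem \ref{main} gives no bound on the control.
\end{remark}

\subsection{History of the Problem}
The local theory of \eqref{dif} rests on the Carleman inequalities of Fursikov and Imanuvilov \cite{FI}. Besides \cite{B}, see Liu and Zhang \cite{LZ} and, for related equations, \cite{FLTM,KLZ}. These results require small initial data in strong norms.

For large data, the closest work we know is that of D\'\i az and Ramos \cite{DR}. They found an obstruction for $a(s)=|s|^{p-1}s$ with $p<1$. They also proved approximate controllability in $H^{-1-\gamma}$, $\gamma>0$, for a class of functions $a$ that are essentially linear at infinity. Coron, D\'\i az, Drici and Mingazzini \cite{CDDM} obtained global null controllability for one-dimensional slow diffusion, using a boundary control together with an internal control depending only on time. For semilinear equations, logarithmic thresholds are studied in \cite{FZ,CEM}.

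L\"u and Wang \cite{LW} recently proved global controllability of the one-dimensional cubic heat equation. They impose many sign changes on the difference of two solutions, bound the flux at the uncontrolled end by comparison on the first nodal interval, and count oscillations. Our one-dimensional step has the same outline. Their count relies on the cubic source. Ours relies on a Lyapunov functional of the kind introduced by Zelenyak \cite{Z}, used at many amplitudes at once.

We also use Angenent's theorem on zeros \cite{A}, Wang's parabolic version \cite{W} of Savin's small perturbation theorem \cite{S}, and a standard time iteration (see \cite{M}). Enlarging the set of available directions by fast controls is in the spirit of \cite{AS}. Barriers that localize large boundary values are classical; see for instance \cite{GH}.

\section{Overview of the Proof}

We use the following consequences of standard parabolic theory \cite{LSU}. Problem \eqref{dif} has a unique bounded weak solution, with barriers $a^{-1}(\pm G(|f|+\|u\|)\pm C)$. It obeys the comparison principle, is continuous in time with values in $L^2$, and is H\"older continuous on $\ov\Omega\times[\tau,T]$ for $\tau>0$.

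Where $u=0$, the function $v=a(y)-a(y_s)$ solves $v_t=a'(y)\Delta v$. Hence a trajectory satisfies scale-invariant interior $C^1$ estimates and, by the $W^{2,1}_p$ estimates, has a bounded gradient for $t\ge\tau$. The time increments $w=y(\cdot+h)-y$ then solve an equation $w_t=\operatorname{div}(b\nabla w+Bw)$ with bounded $b\ge c$ and $B$. The $L^2$--$L^\infty$ estimate bounds $w/h$. So \emph{every trajectory is Lipschitz on $\ov\Omega\times[\tau,T]$}.

We work with the \emph{potential} $W=-Gy$. It belongs to $X=\{W\in C_0(\Omega):\Delta W\in L^\infty\}$, is $C^2$ in $x$ for $t>0$, and solves
\begin{equation}\label{pot}
W_t=a(\Delta W)-a(y_s)+U,\qquad U=-G(mu).
\end{equation}
Any smooth $U$ supported in $\omega$ is obtained by taking $u=\Delta U$.

Call $\mathcal R[Z]=Z_t-a(\Delta Z)$ the residual of $Z$. If $\mathcal R[Z_1]\le \mathcal R[Z_2]+\gamma$ in a bounded cylinder with parabolic boundary $\Gamma$, where $\gamma\ge0$, then
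\begin{equation}\label{comp}
Z_1-Z_2\le\sup_\Gamma(Z_1-Z_2)+\gamma t .
\end{equation}
This follows by examining a maximum of $Z_1-Z_2-(\gamma+\eps)t$, since $a$ is increasing. It remains true if $Z_1-Z_2$ has a strictly convex kink along a hypersurface, where no maximum can lie. If there are jumps in time, their sizes are added to the right side. In particular, \emph{the uniform distance between two potentials with the same control does not increase}.

If $k$ ranges over a bounded set and $\kappa$ over a compact subset of $(0,\infty)$, there is $\lambda\ge1$ such that
\begin{equation}\label{lam}
\lambda^{-1}a_\pm(s/\lambda)\le|a(k\pm\kappa s)-a(k)|\le\lambda a_\pm(\lambda s)\qquad(s>0).
\end{equation}
For bounded $s$ this follows from $a'>0$, and for large $s$ from $a_\pm\to\infty$.

The first ingredient turns smallness of the potential into smallness of the state.

\begin{proposition}\label{smooth}
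Let $0<\tau\le1$, and let $y,\ov y$ be trajectories with $\|\ov y\|_{W^{1,\infty}(\Omega\times(0,\tau))}\le K$. There are $c,C>0$, depending only on $a,f,K,\Omega$, such that
\[
\beta:=\|G(y(0)-\ov y(0))\|\le c\tau\quad\Longrightarrow\quad\|y(\tau)-\ov y(\tau)\|\le C\beta/\tau .
\]
\end{proposition}

With a linear observability inequality, this gives Theorem \ref{local}. Theorem \ref{main} then reduces to the following statement.

\begin{proposition}\label{approx}
Under the hypotheses of Theorem \ref{main}, for all $W_0,W_1\in X$ and $\eps>0$ there is a control of duration less than $\eps$ that takes the potential $W_0$ to within $\eps$ of $W_1$.
\end{proposition}

By \eqref{comp}, it is enough to prove this with $f=0$ and with $a$ replaced by a smooth $\tilde a$ such that $\tilde a(0)=0$, $\tilde a'>0$ and $|\tilde a-a|\le1$. The hypotheses are preserved, because $\tilde a_\pm$ is comparable to $a_\pm$.

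We pass from radial states to general ones in Section \ref{multi}. Radial states lead to a one-dimensional problem, which is where \eqref{O} is used. Call $g\in C_c^\infty(0,L)$ a \emph{bump} if it has one sign and all the sets $\{|g|>\ell\}$, $\ell\ge0$, are intervals.

\begin{proposition}\label{oned}
Let $a$ be smooth and satisfy the hypotheses of Theorem \ref{main}. Let $\kappa\in C^\infty[0,L]$ be positive, let $g_1\in C_c^\infty(0,L)$, and let $g$ be a bump. There is $K$ such that for all $\eps,\tau>0$ one can choose $h$ for which the solution of
\begin{equation}\label{V}
V_t=a(\kappa V_{xx}),\quad V(0,t)=0,\quad V(L,t)=h(t),\quad V(\cdot,0)=g_1+g
\end{equation}
satisfies $\|V(\cdot,3\tau)-g_1\|\le\eps+K\tau$ and $|V_x(0,t)|\le K$ for $0\le t\le3\tau$.
\end{proposition}

A degree argument will produce a control with $N$ pulses that either succeeds or leaves $N+1$ oscillations of amplitude at least $\eps$. The second outcome is impossible for large $N$: the amplitude would have to climb through many levels, each level $s$ needs a width of order $d(s)$, and by \eqref{O} these widths do not fit into $[0,L]$.

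\section{Proof of Auxiliary Results}

\subsection{Regularity Results}
We need the following case of \cite[Theorem 1.1]{W}, where $Q_r=B_r\times(-r^2,0]$.

\begin{theorem}[Wang]\label{wang}
Let $F(M,x,t)$ be nondecreasing in the symmetric matrix $M$, with $F(0,x,t)=0$. Suppose that, for $\|M\|\le2$ and $(x,t)\in Q_1$, the function $F$ is uniformly elliptic and $C^1$ with bounded gradient, and $\nabla_MF$ is uniformly continuous in $M$. There is $\mu_0>0$, depending only on these bounds and on $n$, such that every solution of $w_t=F(D^2w,x,t)$ in $Q_1$ with $\|w\|\le\mu_0$ has $\|w\|_{C^2(Q_{1/2})}\le1$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{smooth}]
\emph{Step 1.} Let $Y$ be a trajectory on $[0,\tau]$ bounded by a fixed constant. Let $e=-G(y-Y)$ and suppose $\|e(0)\|\le\beta\le c\tau$. We claim that there is $\tilde e\in C_c^\infty(\Omega)$ with
\begin{equation}\label{split}
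\|e(\tau)-\tilde e\|\le\beta/4,\qquad\|\Delta\tilde e\|\le C\beta/\tau .
\end{equation}
We have $e_t=a(Y+\Delta e)-a(Y)$ and $|e|\le\beta$. Let $B(z,\rho)$, $\rho=\rho_0\sqrt\tau$, be an exterior tangent ball. If $C_1$ is large and then $c$ is small, the functions
\[
\pm\beta\big[C_1(1-\rho^n|x-z|^{-n})+1-t/\tau\big]
\]
are barriers for $e$ in $\Omega\cap B(z,2\rho)$. Hence $|e(x,\tau)|\le C\beta\operatorname{dist}(x,\partial\Omega)/\sqrt\tau$. Choose $r=c_1\sqrt\tau$, $c_1\le1/2$, so that $|e(\tau)|\le\beta/8$ within distance $3r$ of $\partial\Omega$.

Let $x_0$ be at distance at least $2r$ from $\partial\Omega$, and put $\theta=\beta/(\mu_0r^2)$. The function $(\theta r^2)^{-1}e(x_0+rx,\tau+r^2t)$ is bounded by $\mu_0$ in $Q_1$. It solves the equation with
\[
F=\theta^{-1}[a(Y+\theta\operatorname{tr}M)-a(Y)],
\]
where $Y$ is rescaled in the same variables. The interior estimates for $Y$ show that Theorem \ref{wang} applies uniformly for $\theta\le1$, and $\theta\le1$ if $c$ is small. So $|\nabla e(x_0,\tau)|\le C\beta/r$. Mollifying $\operatorname{sgn}(e)(|e|-\beta/8)_+$ at time $\tau$, at a scale equal to a small multiple of $r$, gives \eqref{split}.

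\emph{Step 2.} Since $\ov y_t$ is bounded, $a^{-1}(a(\ov y)\pm\nu e^{Ct})$ are a supersolution and a subsolution as long as $\nu e^{Ct}\le1$. Thus, for a trajectory $Y$, the quantity $\|a(Y)-a(\ov y)\|$ grows at most at rate $C$ while it is small.

Let $t_j=(1-2^{-j})\tau$ and $Y_0=\ov y$. Suppose $Y_j$ is a trajectory on $[t_j,t_{j+1}]$ with $\|G(y-Y_j)(t_j)\|\le4^{-j}\beta$. Apply Step 1 on this interval, and start $Y_{j+1}$ from $Y_j(t_{j+1})+\Delta\tilde e$. The hypothesis then holds for $j+1$, and the jump is at most $C2^{-j}\beta/\tau$. Summing the jumps gives $\|Y_j-\ov y\|\le C\beta/\tau$ for all $j$. For small $c$ this also keeps the $Y_j$ uniformly bounded, as Step 1 requires. Finally, $Y_j(t_j)\to y(\tau)$ in distributions, because the potentials converge uniformly.
\end{proof}

\subsection{The Number of Oscillations}
We take up the setting of Proposition \ref{oned}. Replacing $a(s)$ by $-a(-s)$ if necessary, assume $g\ge0$ and $g\not\equiv0$. Divide $[0,\tau/2]$ into $N\ge1$ intervals $[t_{j-1},t_j]$ and take
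\[
h=\sum_{j=1}^Nc_j\chi_j,\qquad\chi_j(t)=\big((t-t_{j-1})(t_j-t)\big)_+^5 .
\]
The function $v=V_t$ is to solve $v_t=\kappa\,a'(a^{-1}(v))v_{xx}$. By \cite{LSU} this problem has a global $C^{2,1}$ solution, bounded by its data and smooth away from the points $(L,t_j)$. On $(t_{j-1},t_j]$ it is smooth up to $t_j$ from the left. Integrating in time solves \eqref{V}. By comparison, $V$ depends continuously on the data.

Let $\ov V$ be the solution with $g=0$ and $h=0$. Then $\|\kappa\ov V_{xx}\|\le\|\kappa g_1''\|$. For a constant $K$ depending only on $a,\kappa,g,g_1$ we have
\[
|\ov V_t|\le K,\qquad|\ov V|\le Kx,\qquad g\le Kx .
\]
The difference $e=V-\ov V$ solves
\[
e_t=F(x,t,e_{xx}),\qquad F(x,t,\xi)=a(\kappa\ov V_{xx}+\kappa\xi)-a(\kappa\ov V_{xx}).
\]
By \eqref{lam},
\[
\al(s):=\lambda^{-1}\min_\pm a_\pm(s/\lambda)\le|F(x,t,\pm s)|\le\au(s):=\lambda\max_\pm a_\pm(\lambda s).
\]
We can also write $e_t=be_{xx}$ with $b>0$ of class $C^{2,1}$. Two facts about this linear equation will be used.

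\smallskip\noindent(S1) By the maximum principle, every component of $\{e>\ell\}$ or $\{e<\ell\}$ in a rectangle meets its parabolic boundary. Paths in $\{e>\ell\}$ and $\{e<\ell\}$ cannot cross. So points of the top side at which $e$ alternates in sign lie in distinct components of $\{e\ne0\}$, and these reach the parabolic boundary in the same order. In particular, $e$ has no more sign changes on the top side than along the parabolic boundary.

\smallskip\noindent(S2) (Angenent \cite{A}.) Suppose $e$ vanishes at $x=0,L$ for $t\ge t_*$, and $e(\cdot,t_*)\not\equiv0$. For $t>t_*$ the number of zeros of $e(\cdot,t)$ is finite and nonincreasing, and it drops across each time at which a multiple zero occurs.

\begin{lemma}\label{lobes}
Suppose $e(\cdot,3\tau)$ has at least $N$ sign changes. Then $0\le e_x(0,t)\le K$ on $[0,3\tau]$. For $\tau\le t\le3\tau$, the zeros of $e$ form smooth curves that divide $(0,L)$ into $N+1$ intervals, called lobes, on which $e$ has alternating signs. On each lobe $|e(\cdot,t)|$ is unimodal, and its maximum, called the amplitude, is nonincreasing in $t$.
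\end{lemma}

\begin{proof}
On the parabolic boundary, $\{e\ne0\}$ consists of at most $N+1$ arcs, namely $\{g>0\}$ and the $N$ pulses. By (S1), $\{e\ne0\}$ has exactly $N+1$ components, each containing one arc. The component $P$ containing $\{g>0\}$ reaches the top side and separates the other components from $\{x=0\}$. Comparison gives $0<e\le Kx$ in $P$. Hence $0\le e\le Kx$ near $x=0$.

By (S1) and continuity, there are exactly $N$ sign changes from time $\tau/2$ until slightly after $3\tau$. By (S2), all zeros are therefore simple on $[\tau,3\tau]$. The maximum principle gives the monotonicity of the amplitudes.

Take two points of a positive lobe at time $t$ where $e>\ell>0$. Both are joined to the same arc within $\{e>\ell\}$, through earlier times. The part of that arc where $e>\ell$ is connected, so the two points are joined to each other. By (S1), $e\ge\ell$ between them. This proves unimodality; negative lobes are treated in the same way.
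\end{proof}

In the next two lemmas we assume that $e(\cdot,3\tau)$ alternates in sign at $N+1$ points where $|e|>\eps$. Every lobe then has amplitude greater than $\eps$ on $[\tau,3\tau]$.

\begin{lemma}\label{thin}
Let $k,A,D>0$ and a sign $\sigma$ satisfy $|F(x,t,\sigma r)|\ge Dr$ for $0<r\le k^2A$, and
\begin{equation}\label{fast}
Dk^2\tau>12\log(A/\eps)+8\log(1+kL).
\end{equation}
Then fewer than $6kL+3$ lobes of sign $-\sigma$ have amplitude at most $A$ at time $2\tau$.
\end{lemma}

\begin{proof}
Otherwise, group these lobes consecutively into at least $2kL$ triples. The convex hull of some triple has mean length at most $1/(2k)$ over $[2\tau,3\tau]$. Its length is therefore at most $1/k$ on a set of times $S$ with $|S|\ge\tau/2$. With $x_1<x_2<x_3$ ranging over the three lobes, put
\[
\mathcal M(t)=\max\frac{|e(x_1,t)\,e(x_2,t)\,e(x_3,t)|}{(x_2-x_1+1/k)(x_3-x_2+1/k)} .
\]
This function is positive and Lipschitz.

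At a maximizer, $|e|$ is touched from above by an affine function at $x_1$ and at $x_3$. So $|e|_t\le0$ at these points. At $x_2$ it is touched from above by a multiple of $(x-x_1+1/k)(x_3-x+1/k)$. So $|e|_t\le0$ there too. For $t\in S$ we get $|e|_{xx}\le-k^2|e|/2$ at $x_2$, whence $|e|_t\le-Dk^2|e|/2$. It follows that
\[
\eps^3(L+1/k)^{-2}\le\mathcal M(3\tau)\le e^{-Dk^2\tau/4}\mathcal M(2\tau)\le e^{-Dk^2\tau/4}A^3k^2 ,
\]
which contradicts \eqref{fast}.
\end{proof}

\begin{lemma}\label{count}
There is $N^*$, independent of $N$ and of $c_1,\dots,c_N$, such that $N\le N^*$.
\end{lemma}

\begin{proof}
Suppose first that (C) holds for the sign $\sigma$. Then $a_\sigma(s)/s\to\infty$, so $|F(x,t,\sigma r)|\ge Dr$ for all $r>0$ and some $D>0$. For $t\ge\tau$, comparison gives
\[
-\sigma e\le\nu(t)(L^2-x^2/2),\qquad\nu'=-L^{-2}\lambda^{-1}a_\sigma(\nu/\lambda),
\]
if $\nu(\tau)$ is large. By (C), $\nu(2\tau)$ is bounded independently of $\nu(\tau)$. So all lobes of sign $-\sigma$ have amplitude at most a fixed $A$ at time $2\tau$. Lemma \ref{thin} with large $k$ finishes this case. From now on (A) or (B) holds.

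\emph{Step 1: parameters.} For $s\ge4$ let $\delta(s)=\min(\lambda^{-2}d(s),1/\log s)$. Then $\delta$ is nonincreasing, $s\delta(s)$ is nondecreasing, and $\al(r)\ge\delta(s)r$ for $r\le s$. Moreover
\begin{equation}\label{div}
\sum_{j\ge1}\delta(4^j)=\infty .
\end{equation}
Indeed, convergence and monotonicity would give $j\delta(4^j)\to0$. Then $\delta(4^j)=\lambda^{-2}d(4^j)$ for large $j$, against \eqref{O}.

For each $s\ge4$ we choose $s'\le s$, a sign $\sigma$ and $D>0$ such that $s'/(s\delta(s))$ is nondecreasing in $s$ and
\begin{gather}
s'\au(s')\le s\al(s),\label{p1}\\
|F(x,t,\sigma r)|\ge Dr\ \ (0<r\le s'),\qquad Ds'^2\ge cs^2\delta(s).\label{p2}
\end{gather}
In case (A), let $C_0$ bound $a_+/a_-$ and $a_-/a_+$ on $(0,\infty)$. Take $s'=s/(C_0\lambda^2)$, $D=\delta(s)$ and either sign.

In case (B), put $d^*(r)=\max_\pm\inf_{0<\xi\le r}a_\pm(\xi)/\xi$. This function is continuous and nonincreasing, and $rd^*(r)$ is nondecreasing. By (B), $\au(r)\le C_0\lambda^2rd^*(r)$ for some $C_0\ge1$. Define $s'$ by
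\[
C_0\lambda^2s'^2d^*(s')=s^2\delta(s).
\]
Take $D=\lambda^{-2}d^*(s')$, and let $\sigma$ realize the maximum in $d^*(s')$. Then \eqref{p1} and \eqref{p2} hold. Also $s'$ increases with $s$, so $s'/(s\delta(s))=(C_0\lambda^2d^*(s')\delta(s))^{-1/2}$ is nondecreasing.

For a small $\eta>0$, independent of $s$, set
\[
M=\eta s\delta(s),\qquad k=\frac{s'}{2M},\qquad A=\frac{2M}k .
\]
Then $k$ is nondecreasing in $s$, and
\[
1\le k\le\frac1{2\eta\delta(s)}\le\frac{Cs}\eta,\qquad k^2A=s',\qquad A\le s,\qquad Dk^2\ge\frac{c\log s}{4\eta^2}.
\]
If $\eta$ is small, \eqref{fast} therefore holds for all large $s$.

\emph{Step 2: each level occupies a definite area.} Fix a large $s$ with $M>K$, and suppose $N>12kL+8$. By Lemma \ref{thin}, one of the first $12kL+8$ lobes has amplitude greater than $A$ at time $2\tau$, and hence on $[\tau,2\tau]$. Let $\xi(t)$ be a point of this lobe where $|e|>A$. Put
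\[
R(w,p)=(k^2w^2+p^2)^{1/2},\qquad E=\{(x,t)\in(0,L)\times(\tau,2\tau):M<R(e,e_x)<2M\}.
\]
We claim that, with $c>0$ independent of $s$,
\begin{equation}\label{area}
|E|\ge c\eta\delta(s).
\end{equation}

Take $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$ and $c_0=\int\chi>0$. Define $\rho=\chi(R/M)$ and
\[
\Psi(w,p)=\int_0^p(p-r)\rho(w,r)\,dr+\int_{|w|}^\infty k^2r\rho(r,0)\,dr .
\]
Then $\Psi=0$ for $|w|\ge A$, and $0\le\Psi\le2M|p|+2M^2$. Since $p\rho_w=k^2w\rho_p$, we have
\[
\Psi_{pp}=\rho,\qquad\Psi_w-p\Psi_{pw}=-k^2w\rho .
\]
Let $\mathcal L(t)=\int_0^{\xi(t)}\Psi(e,e_x)\,dx$. By unimodality this does not depend on the choice of $\xi(t)$, which can be taken locally constant. Unimodality also gives $\int|e_x|1_{\{|e|\le A\}}\le2A$ on each lobe. Therefore
\[
0\le\mathcal L\le2M^2L+4MA(12kL+8)\le CM^2 ,
\]
where $C$ depends only on $L$. Write $z=e_{xx}+k^2e$. Since $e_t(0,t)=0$, integration by parts gives
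\[
\mathcal L'(t)=-\int_0^{\xi(t)}\rho\,e_tz\,dx .
\]

Where $\rho\ne0$ we have $k^2|e|\le s'$, and we claim that
\[
e_tz\ge\al(s)(|z|-3s).
\]
If $|e_{xx}|\ge s$, then $e_tz\ge0$ and $|e_t|\ge\al(s)$, which suffices. If $|e_{xx}|<s$, then $|z|\le2s$, so the right side is at most $-s\al(s)$. In this case $e_tz\ge0$ when $|e_{xx}|\ge s'$, and otherwise $e_tz\ge-s'\au(s')\ge-s\al(s)$ by \eqref{p1}. The claim follows.

Along each time slice, $R(e,e_x)$ is below $M$ at $x=0$ and above $2M$ at $x=\xi(t)$. Also $|\partial_xR|\le|z|$. Hence $\int_0^{\xi(t)}\rho|z|\,dx\ge c_0M$. Integrating in time, we get
\[
\al(s)\big(c_0M\tau-3s|E|\big)\le CM^2 .
\]
Since $\al(s)\ge M/\eta$, this gives $3s|E|\ge M(c_0\tau-C\eta)$. For small $\eta$ we obtain \eqref{area}.

\emph{Step 3: summation.} Let the index $j$ refer to $s=4^j$. The sequence $\gamma_j=\delta_j/k_j$ is nonincreasing, $\gamma_j\ge2\eta\delta_j^2$, and $A_j=2\eta4^j\gamma_j$. Call $j$ a record if $2^j\gamma_j\ge2^i\gamma_i$ for all $i\le j$.

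In a run of non-records following a record $i$, we have $\gamma_j<2^{i-j}\gamma_i$. So the sum of $\delta_j$ over the run is at most $C\gamma_i^{1/2}$. From one run to the next, $\gamma_i$ is at least halved. Thus $\sum\delta_j$ converges over the non-records, and by \eqref{div} it diverges over the records.

For records $i<j$ we have $A_j\ge2A_i$, and hence $M_j\ge2M_i$. Since
\[
E_j=\{1<(2e/A_j)^2+(e_x/M_j)^2<4\},
\]
the corresponding sets $E_j$ are disjoint. Choose finitely many large records with $\sum c\eta\delta_j>L\tau$. Then \eqref{area} cannot hold for all of them. So $N\le12k_jL+8$ for the largest one.
\end{proof}

\subsection{The One-Dimensional Problem}

\begin{proof}[Proof of Proposition \ref{oned}]
Fix $N>N^*$. For $\theta\in[0,1]$, let $e$ be defined as above with $a(s)$ replaced by $\theta a(s)+(1-\theta)s$ and $g$ by $\theta g$. For $\eta\in(0,1]$ put
\[
\Theta(r)=\eta r+\theta\operatorname{sgn}(r)(|r|-\eps)_+,\qquad
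\mathcal F_\theta(c)=\Big(\int_0^L\Theta(e(x,3\tau))\,x^i\,dx\Big)_{0\le i<N}.
\]
This map is continuous in $(\theta,c)\in[0,1]\times\R^N$. We show that its zeros are bounded, uniformly in $\theta$ and $\eta$.

Let $c\ne0$ be a zero, and let $j$ be the last index with $c_j\ne0$. If $e(\cdot,t_j)\equiv0$, the equation forces all left time derivatives of $e$ at $t_j$ to vanish. This is impossible, since $\chi_j^{(5)}(t_j-)\ne0$. By (S2), $e(\cdot,3\tau)\not\equiv0$. The moment conditions then show that $e(\cdot,3\tau)$ has at least $N$ sign changes.

Suppose that $c_1,\dots,c_{j-1}$ have been bounded, and, say, $c_j>0$. By comparison, $e\ge-Bx$ up to time $t_j$, where $B>0$ depends only on the previous bounds. For every $\theta$ we have
\[
|F(x,t,\pm s)|\ge\alpha(s):=\min(\al(s),s\min\kappa).
\]
By \eqref{O}, $\int^\infty\alpha(s)s^{-2}ds=\infty$, and hence $\int^\infty dp/\alpha^{-1}(p)=\infty$.

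Let $[t',t'']$ be the middle third of $[t_{j-1},t_j]$, and let $\nu=L/(t''-t')$. By the divergence of the last integral, the solution of
\[
\alpha(H'')=\nu H',\qquad H(0)=0,\quad H'(0)=B
\]
exists on $[0,L]$. Extend it by zero to the left. Then $-Bx+H(x-L+\nu(t-t'))$ is a subsolution on $[0,L]\times[t',t'']$, with a convex kink.

If $c_j\min_{[t',t'']}\chi_j\ge H(L)$, comparison gives $e(x,t'')\ge H(x)-Bx\ge0$. By (S1), $e(\cdot,3\tau)$ then has at most $N-j$ sign changes, a contradiction. The case $c_j<0$ is symmetric. So $c_j$ is bounded, and by induction so is $c$.

The map $\mathcal F_0$ is linear and has a bounded kernel, so it is invertible. By the homotopy invariance of the Brouwer degree, $\mathcal F_1$ has a zero $c^\eta$. The corresponding $e(\cdot,3\tau)$ is nonzero, also when $c^\eta=0$, by (S2). So it has at least $N$ sign changes, and $|e_x(0,t)|\le K$ by Lemma \ref{lobes}.

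Let $\eta\to0$ along a sequence for which $c^\eta$ converges. The derivatives $e_{xx}$ stay bounded, so the bound on $e_x(0,t)$ persists. In the limit, $\operatorname{sgn}(e)(|e|-\eps)_+$ at time $3\tau$ is orthogonal to all polynomials of degree less than $N$. Either it vanishes or it has at least $N$ sign changes. Lemma \ref{count} excludes the second case. So $\|e(\cdot,3\tau)\|\le\eps$, and the bounds on $\ov V$ finish the proof.
\end{proof}

\subsection{From Radial States to General States}\label{multi}
As explained in Section 2, we may now take $a$ smooth and consider
\[
W_t=a(\Delta W)+U .
\]
A control \emph{acts in} an open set $O$ if $U$ is smooth on each of finitely many closed time intervals and vanishes outside a compact subset of $O$. For $W_0,W_1\in X$, write $W_0\to_OW_1$ if controls acting in $O$, of arbitrarily short duration, take $W_0$ arbitrarily close to $W_1$.

By \eqref{comp}, this relation is transitive and closed under uniform limits. Since $C_c^\infty(\Omega)$ is dense in $X$, we may assume that initial states are smooth. Taking $U=\phi/\tau$ on $[0,\tau]$ and comparing with $W+t\phi/\tau$, we get
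\begin{equation}\label{imp}
W\to_OW+\phi\qquad(\phi\in C_c^\infty(O)).
\end{equation}

\begin{lemma}\label{rad}
Let $z\in O$ and $B=B(z,R)\subset\subset\Omega$, and let $g_0,g_1\in C_c^\infty(B)$ be radial about $z$. For every $\eps>0$ there is a control acting in $O\cap B$, of duration less than $\eps$, whose solution $Z$ starts at $g_0$, ends within $\eps$ of $g_1$, and satisfies $|Z|\le\eps$ outside $B$ at all times.
\end{lemma}

\begin{proof}
The asserted property is again transitive and closed under uniform limits. Take $B(z,3r)\subset O\cap B$. By the construction giving \eqref{imp}, we may assume that $g_0,g_1$ are supported in $2r<|x-z|<R$. Finite sums of radial bumps are dense among such functions, so we may assume that $g_0-g_1$ is a bump.

Use the variable $\xi=\int_{|x-z|}^R\rho^{1-n}d\rho$ on $r\le|x-z|\le R$. On radial functions, $\Delta=|x-z|^{2-2n}\partial_\xi^2$. Let $V$ be given by Proposition \ref{oned}. Multiply it by a radial cutoff that vanishes near $\ov{B(z,r)}$ and equals $1$ outside $B(z,2r)$. Extend the product by zero to a function $\hat V$ on $\Omega$. Let $U=\mathcal R[\hat V]$ in $B$ and $U=0$ outside $B$. This control is smooth and supported in $\ov{B(z,2r)}$.

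Choose a continuous radial $\psi$ with $\|\psi\|\le\eps$, equal to zero in $B$, smooth on $\R^n\setminus B$, and with outer radial derivative less than $-KR^{1-n}$ on $\partial B$. Both $Z-(\hat V+\psi)$ and $(\hat V-\psi)-Z$ have strictly convex kinks on $\partial B$. So \eqref{comp} gives $|Z-\hat V|\le2\eps+C_\psi t$. Since $K$ and $\psi$ do not depend on $\tau$, the lemma follows by taking $\tau$ small and renaming $\eps$.
\end{proof}

When the increments of $a$ are bounded, these radial motions can simply be added to any state. When they are unbounded, radial motions make any state nearly harmonic in the ball.

\begin{lemma}\label{sweep}
Suppose $\sup_k(a(k+1)-a(k))=\infty$. Let $z\in O$, $B=B(z,\rho)\subset\subset\Omega$ and $W\in X$. Let $h$ be a harmonic polynomial with $|W-h|<\beta$ on $\partial B$. For every $\eps>0$, a control acting in $O$, of duration less than $\eps$, takes $W$ to a state $W'$ with
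\[
|W'-W|\le\eps\ \text{ outside }B,\qquad|W'-h|\le\beta+\eps\ \text{ in }B .
\]
\end{lemma}

\begin{proof}
Assume $W\in C_c^\infty(\Omega)$. Choose $K>\eps/\rho^2$ so that $|W-h|\le\beta+\phi$ in $B$, where $\phi=K(\rho^2-|x-z|^2)$. Take concentric balls $B_1=\{\phi>\eps/2\}\subset\subset B_2\subset\subset B$.

Let $\gamma\le\eps$ be smooth, concave and nondecreasing, with $\gamma(s)=s$ for $s\le\eps/2$. Put $\theta_0=\eps/(K\rho^2)$ and
\[
\psi_\theta=\theta\phi+(1-\theta)\gamma(\phi)\qquad(\theta_0\le\theta\le1).
\]
In $B$ we have $\Delta\psi_\theta\le-\kappa$, where $\kappa=2nK\theta_0$. Also $0\le\partial_\theta\psi_\theta\le K\rho^21_{B_1}$ and $0\le\psi_{\theta_0}\le2\eps$.

Take $\zeta\in C_c^\infty(B)$ with $\zeta\ge0$ and $\zeta=2\|W\|+1$ on $\ov{B_2}$. Fix $\tau<\eps/2$ with $2\tau\|a(\Delta(W\pm\zeta))\|\le\eps$. The increments of $a$ over intervals of length $\kappa$ are unbounded. So there is $M$ with
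\begin{equation}\label{steep}
a(M+\kappa)-a(M)\ge K\rho^2/\tau,\qquad a(M)-a(M-\kappa)\ge K\rho^2/\tau .
\end{equation}
Let $g\in C_c^\infty(B_2)$ be radial, with $\Delta g=M$ on $B_1$.

Put $\delta=\tau/I$ with $I$ large. We build a control $U$ and a function $Z$, always applying Lemma \ref{rad} in $B_2$ with tolerance $\delta^2$. First go from $0$ to $g$. Then repeat the following two phases $I$ times.
\begin{itemize}
\item Wait for a time $\delta$, with $U=0$ and $Z=g+t\,a(\Delta g)$, where $t$ is counted from the start of the phase.
\item Go from $g+\delta a(\Delta g)$ back to $g$, or to $0$ at the last repetition.
\end{itemize}
The total duration is at most $2\tau$. The jumps of $Z$ and the time integral of $\|\mathcal R[Z]-U\|$ add up to $O(\delta)$. Moreover $|Z|\le\delta^2$ outside $B_2$, and $\Delta Z=M$ on $B_1$ while waiting.

Let $V$ be the solution with control $U$ starting from $W$. By \eqref{comp}, $|V-Z|\le\|W\|+O(\delta)$. Hence $|V-W|\le\zeta$ on $\partial B_2$. Comparison with $W\pm\zeta$ in $\Omega\setminus\ov{B_2}$ gives $|V-W|\le\eps$ outside $B$ at all times.

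Let $\theta(t)$ decrease from $1$ to $\theta_0$ at constant speed during the waiting phases, and stay constant otherwise. By \eqref{steep} and the properties of $\psi_\theta$,
\[
\mathcal R[Z+h-\psi_{\theta(t)}]\le\mathcal R[Z]\le\mathcal R[Z+h+\psi_{\theta(t)}]\quad\text{in }B.
\]
Applying \eqref{comp} in $B$, we obtain $|V-h|\le\beta+3\eps+O(\delta)$ at the final time. Take $\delta$ small and rename $\eps$.
\end{proof}

\begin{lemma}\label{ball}
Let $O\subset\Omega$ be a ball of radius $r$. Let $z\in O$, $R<r$ and $B=B(z,R)\subset\subset\Omega$. Then $W\to_OW+\phi$ for all $W\in X$ and $\phi\in C_c^\infty(B)$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\sup_k(a(k+1)-a(k))<\infty$.} Then $|a(k+s)-a(k)|\le C(1+|s|)$. If $Z$ is given by Lemma \ref{rad} and $W$ is smooth, then
\[
|\mathcal R[Z+W]-\mathcal R[Z]|\le C(1+\|\Delta W\|).
\]
Hence $W\to_OW+g$ for every smooth $g$ that is radial about a point of $O$ and supported in a ball, centered there, compactly contained in $\Omega$. It remains to show that the closed span of these functions contains $C_c^\infty(B)$.

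Let $\gamma\in C^\infty(\R)$ vanish on $[R'^2,\infty)$ for some $R'<R$. Moving the center, we see that the closed span contains
\[
\partial_z^\nu\gamma(|x-z|^2)=(-2)^{|\nu|}(x-z)^\nu\gamma^{(|\nu|)}(|x-z|^2)+\sum_iP_i(x)\gamma^{(i)}(|x-z|^2),
\]
where the polynomials $P_i$ have degree less than $|\nu|$. This class of functions $\gamma$ is stable under taking derivatives and primitives. By induction, the closed span contains $P(x)\gamma(|x-z|^2)$ for every polynomial $P$. The Weierstrass theorem concludes this case.

\emph{Case 2: $\sup_k(a(k+1)-a(k))=\infty$.} Let $W_1=W+\phi$. Take a polynomial $P$ with $|P-W_1|<\eps$ on $\ov B$. Let $P^*=P$ on $\ov B$ and $P^*=W_1$ elsewhere. Fix $r_0<R$ with $B(z,r_0)\subset O$, and put $\rho_i=R-i\delta$ for $0\le i\le I$, with $\rho_I=r_0$.

The polynomial $P$ is a finite sum of terms $|x-z|^{2l}H(x-z)$, with $H$ harmonic and homogeneous of some degree $j$. On the sphere $|x-z|=\rho_i$, each term has the same Cauchy data as a harmonic function $(c+c'|x-z|^{2-n-2j})H(x-z)$. A logarithm replaces the power when $n=2$ and $j=0$. The sum of these harmonic functions differs from $P$ by at most $C\delta^2$ on $S_i=\{\rho_{i+1}\le|x-z|\le\rho_i\}$, with $C$ independent of $i$ and $\delta$.

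The compact set $\ov B\setminus O$ does not contain $z$. Its complement is connected, since $R<r$ and $n\ge2$. On such a set, a function harmonic in a neighborhood is a uniform limit of harmonic polynomials (the Runge--Walsh theorem, \cite[Section 2.6]{AG}). So there are harmonic polynomials $h_i$ with $|h_i-P|\le C\delta^2$ on $S_i\setminus O$.

We construct states $V_i$, reached from $V_0=W$ in arbitrarily short time, such that
\[
|V_i-P^*|\le\eps+C'i\delta^2\quad\text{on }\Omega\setminus(O\cup B(z,\rho_i)).
\]
This holds for $i=0$. Given $V_i$, use \eqref{imp} to bring the state within $\eps+C'i\delta^2+(C+2)\delta^2$ of $h_i$ on the whole sphere $|x-z|=\rho_i$, changing it by at most $\delta^2$ outside $O$. Then apply Lemma \ref{sweep} in $B(z,\rho_i)$ with tolerance $\delta^2$. The result is $V_{i+1}$, with $C'=2C+4$.

At the end, $|V_I-W_1|\le2\eps+C'R\delta$ outside $O$. A last use of \eqref{imp} corrects the state in $O$. Let $\delta\to0$ and then $\eps\to0$.
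\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Call an open set $O$ \emph{good} if $W\to_\omega W+\phi$ for all $W\in X$ and $\phi\in C_c^\infty(O)$. By \eqref{imp}, $\omega$ is good.

If $O$ is good, then $W_0\to_OW_1$ implies $W_0\to_\omega W_1$. Indeed, let $Z$ be a solution with a control $U$ acting in $O$. Divide its time interval into steps $[t_i,t_{i+1}]$ of length $\delta$. On each step, $Z-\int_{t_i}^tU$ has residual $O(\delta)$. Replace the step by free evolution for a time $\delta$, followed by the addition of $\int_{t_i}^{t_{i+1}}U$. The addition can be done from $\omega$ with error and duration at most $\delta^2$. By \eqref{comp}, the total error and the extra time are $O(\delta)$.

So if the ball $O$ in Lemma \ref{ball} is good, then $B$ is good. Join a point of $\omega$ to any point of $\Omega$ by a path. For small $r$, cover the path by a chain of balls, starting inside $\omega$, with decreasing radii in $(r/2,r]$ and consecutive centers less than $r/2$ apart. All these balls are good. By a partition of unity, $\Omega$ is good. Since $C_c^\infty(\Omega)$ is dense in $X$, we get $W_0\to_\omega W_1$ for all $W_0,W_1\in X$.
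\end{proof}

\section{Proof of the Controllability Results}

\subsection{Theorem \ref{local}}

\begin{proof}
Let $b=a'(\ov y)$, which is positive and Lipschitz. Fix an open set $\omega'\subset\subset\omega$. On a time interval of length $\tau\le1$, written as $(0,\tau)$, solutions of $p_t+b\Delta p=0$ with Dirichlet conditions satisfy
\[
\|p(0)\|_{L^2(\Omega)}\le e^{C/\tau}\|p\|_{L^2(\omega'\times(0,\tau/2))}.
\]
This is the observability inequality of \cite{FI}; see \cite{GT} for $W^{1,\infty}$ coefficients and the dependence on $\tau$. By local boundedness, the norm on the right is at most $C\tau^{-(n+2)/2}\|p\|_{L^1(\omega\times(0,\tau))}$.

By duality, the equation $w_t=\Delta(bw)+mu$ has a null control with
\begin{equation}\label{lin}
\|u\|+\|w\|\le e^{C/\tau}\|w(0)\| .
\end{equation}
The bound on $w$ follows from the maximum principle for $bw$.

Put $\tau_j=\frac T6(\frac23)^j$, $j\ge0$, and split $[0,T)$ into consecutive intervals of lengths $2\tau_j$. Let $\beta_j=\|G(y-\ov y)\|$ at the start of the $j$th interval. On its first half take $u=0$. By Proposition \ref{smooth}, $\|y-\ov y\|\le C\beta_j/\tau_j$ at the midpoint. On the second half use the control \eqref{lin}, with this difference as initial datum.

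Compare the potential of $y$ with that of $\ov y+w$. They agree at the midpoint, and their residuals differ by $a(\ov y+w)-a(\ov y)-bw=O(w^2)$. Since $w$ vanishes at the end of the interval, \eqref{comp} gives, for a fixed $C_1$,
\[
\|u\|\le e^{C_1/\tau_j}\beta_j,\qquad\beta_{j+1}\le e^{C_1/\tau_j}\beta_j^2 .
\]
For large $C_1$, these steps are valid whenever $B_j:=e^{2C_1/\tau_j}\beta_j\le1$. They give $B_{j+1}\le B_j^2$.

If $B_0=e^{12C_1/T}\beta\le1/2$, it follows that $\|u\|\le B_0$ on $(0,T)$ and $\beta_j\to0$. Hence $y(T)=\ov y(T)$.
\end{proof}

\subsection{Theorem \ref{neg}}
For any solution of \eqref{dif}, put $v=a(y)-a(y_s)$ and $E_\pm=\int_0^tv_\pm\,dt'$. Here $v_\pm$ are the positive and negative parts of $v$. Kato's inequality gives
\begin{equation}\label{kato}
\Delta E_\pm\ge(y-y_s)_\pm-\|(y_0-y_s)_\pm\|\quad\text{in }\Omega\setminus\ov\omega .
\end{equation}
The right side is continuous for $t>0$. So it also bounds from below the Laplacian of any smooth function touching $E_\pm(\cdot,t)$ from above, at the point of contact. This allows comparison with smooth barriers.

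\begin{proof}[Proof of Theorem \ref{neg}]
Translate so that $[-3r,3r]^n\subset\Omega\setminus\ov\omega$, and let $B=B(0,r)$.

\emph{Step 1: a bound independent of the control.} Let $y_0\le y_s$, and put $\alpha(s)=\lambda a_+(\lambda s)+\min(s,\sqrt s)$. By \eqref{lam}, $\partial_tE_+\le\alpha((y-y_s)_+)$. The hypothesis gives $\int^\infty dp/\alpha^{-1}(p)<\infty$. Hence
\[
H'=\alpha(2nH'')
\]
has a convex increasing solution on $(-\infty,0)$ with $H'(0-)=\infty$. Since $\alpha(s)$ is comparable to $s$ near zero, $H$ can be chosen to decay exponentially at $-\infty$. Since $\alpha(s)\ge\sqrt s$ for $s\ge1$, we have $H(0-)=\infty$.

With $\nu=r/T$, put
\[
\Phi=\nu^{-2}\sum_{i=1}^n\sum_\pm H\big(\nu(\pm x_i+\nu t-3r)\big).
\]
On $\{\max|x_i|<3r-\nu t\}$ we have $\Phi_t\ge\alpha(\Delta\Phi)$, and $\Phi$ is infinite on the lateral boundary. By \eqref{kato}, $E_+\le\Phi$. Therefore
\begin{equation}\label{Lam}
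E_+\le\Lambda(T):=2n(T/r)^2H(-r^2/T)\quad\text{on }\ov B\times[0,T].
\end{equation}
For small $T$ we have $\Lambda(T)\le e^{-2c/T}$, with some $c>0$.

\emph{Step 2: the obstruction.} Let $G_B$ be the Green operator of $B$, and let $\mathcal H$ denote harmonic extension from $\partial B$. Take $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. Let $y_0=y_s-k_0\zeta$ with $k_0>0$.

The function $P=G_B(y_s-y)+\mathcal HE_+$ is nonnegative on $\partial B$, starts at $k_0G_B\zeta$, and satisfies
\[
P_t=v-\mathcal Hv+\mathcal Hv_+\ge v=a(y_s+\Delta P)-a(y_s).
\]
By \eqref{lam}, $k(t)G_B\zeta$ is a subsolution if
\[
k'=-C_1a_-(\lambda k),\qquad k(0)=k_0,\qquad C_1=\lambda/\min_{\operatorname{supp}\zeta}G_B\zeta .
\]
If $y(T)=y_s$, comparison and \eqref{Lam} give $k(T)\le C\Lambda(T)$.

For $k_0,T\le1$ we have $k(T)\ge c'k_0$, which proves (i). If $\int^\infty ds/a_-=\infty$, then $k(T)\to\infty$ as $k_0\to\infty$, for every fixed $T$. This proves the necessity in (ii).

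\emph{Step 3: sufficiency in (ii).} Let $e=G(y_s-y)$. After a short wait, $e\in C^1(\ov\Omega)\cap C^2(\Omega)$. Take a nonzero $\zeta_1\ge0$ in $C_c^\infty(\omega)$. By Hopf's lemma, $e+AG\zeta_1\ge0$ for large $A$.

Fix $\eps>0$ and apply $u=-A\zeta_1/\tau$ for a sufficiently short time $\tau$. By \eqref{comp}, this leads to $e\ge-\eps$. From then on take $u=0$, so that this inequality persists.

Choose $R$ with $\phi=R^2-|x|^2/(2n)\ge1$ on $\Omega$. Comparison gives
\[
e\le k(t)\phi,\qquad k'=-R^{-2}\lambda^{-1}a_-(k/\lambda),
\]
if the initial value of $k$ is large. If $\int^\infty ds/a_-<\infty$, then $k$ falls below $\eps/R^2$ in a time bounded independently of its initial value. For small $\eps$, Theorem \ref{local} with $T=1$ now applies.

The statement with the signs exchanged follows by replacing $y$ with $-y$.
\end{proof}

\subsection{Proposition \ref{counter}}

\begin{proof}
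For $j\ge1$ let $s_j=e^{1/\eps_j}$ and $\phi_j(s)=\eps_js_j\tanh(s/s_j)$. Then
\[
\phi_j(s)\le\eps_j\min(s,s_j),\qquad\int_1^\infty\phi_j(s)s^{-2}ds\ge\tanh1 .
\]
The inequality $\phi_j(s)\le2^{-j}\sqrt s$ holds outside the interval $((2^j\eps_j)^{-2},(2^j\eps_js_j)^2)$. Choose $\eps_j\le2^{-j}$ decreasing so fast that these intervals are disjoint.

Let $a_+$ and $a_-$ be the sums of the $\phi_j$ over even and odd $j$ respectively, normalized by $a_\pm'(0)=1$. Then $a\in C^2(\R)$, $a'>0$, the functions $a_\pm$ are concave, and both integrals diverge. Moreover
\[
a_\pm(s)\le s,\qquad\min(a_+(s),a_-(s))\le C\sqrt s .
\]

Suppose $f=0$, $y_0=1$, $T\le1$ and $y(T)=0$. Take a ball $B_{\rho_0}\subset\subset\Omega\setminus\ov\omega$ with $\rho_0\le1$. For concentric balls put $M_\pm(\rho)=\sup_{B_\rho}E_\pm(\cdot,T)$ and $M=\max M_\pm$. Using \eqref{kato} and the barrier
\[
M(\rho)|x-x_1|^2/\ell^2+t\,a_\pm(1+2nM(\rho)/\ell^2)
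\]
in $B(x_1,\ell)\subset B_\rho$, we get
\begin{equation}\label{fw}
M_\pm(\rho-\ell)\le Ta_\pm\big(1+2nM(\rho)/\ell^2\big).
\end{equation}
For one sign, say $+$, this gives $M_+(\rho-\ell)\le C\ell^{-1}(1+M(\rho))^{1/2}$.

For $x_1\in B_{\rho-2\ell}$, let $\phi$ be the multiple of $(1-|x-x_1|^2/\ell^2)_+^3$ with integral $1$. It satisfies $\Delta\phi\ge-C\ell^{-2}\phi$. By \eqref{kato} and the condition $y(T)=0$,
\begin{align*}
\int y_+(t)\phi&\le1+C\ell^{-2}M_+(\rho-\ell),\\
-\int y(t)\phi=\int_t^T\!\!\int a(y)\Delta\phi&\le C\ell^{-2}\Big(M_+(\rho-\ell)+\int_t^T\!\!\int y_-\phi\Big).
\end{align*}
Add these inequalities and apply Gronwall's lemma. This bounds $\int y_-(t)\phi$, and hence $\int E_-(T)\phi$, by $e^{C/\ell^2}(1+M_+(\rho-\ell))$. Since $\Delta E_-\ge-1$, the mean value inequality gives a bound of the same form for $E_-(x_1,T)$. The other sign is symmetric. Therefore
\[
1+M(\rho-2\ell)\le e^{C/\ell^2}(1+M(\rho))^{1/2}.
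\]

Iterate this outward from $\rho_0/2$ with $\ell_j=\rho_0/(8j^2)$. Since $M(\rho_0)<\infty$ and $\sum2^{-j}j^4<\infty$, we get $M(\rho_0/2)\le C$, independently of $T$ and $u$. By \eqref{fw}, $M(\rho_0/4)\le CT$. For a fixed $\phi\in C_c^\infty(B_{\rho_0/4})$ with integral $1$, it follows that
\[
1=\int(E_--E_+)(T)\,\Delta\phi\le CT .
\]
This is impossible for small $T$.
\end{proof}

\subsection{Theorem \ref{main}}

\begin{proof}
We may assume $T\le1$, since the control can be switched off once $y$ meets $\ov y$. The trajectory $\ov y$ is Lipschitz on $\ov\Omega\times[T/2,T]$. Let $\beta_0>0$ be the radius given by Theorem \ref{local} on this interval.

Let $W$ and $\ov W$ be the potentials of $y$ and $\ov y$. For $\eps<T/2$, Proposition \ref{approx} gives a time $\tau<\eps$ and a control with $\|W(\tau)-\ov W(0)\|\le\eps$. By \eqref{pot}, $\ov W_t$ is bounded, so $\|W(\tau)-\ov W(\tau)\|\le C\eps$.

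Take $u=0$ on $(\tau,T/2)$. The distance between the potentials does not increase there. If $C\eps\le\beta_0$, Theorem \ref{local} provides a bounded control on $(T/2,T)$ for which $y(T)=\ov y(T)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $a(s)/s$ is eventually nondecreasing, then by (A) the function $d$ is bounded below, and both \eqref{O} and the integral in (i) diverge. If it is eventually nonincreasing, then $d(s)$ is comparable to $a(s)/s$ for $s\ge1$. So \eqref{O} is equivalent to the divergence in (i), and Theorem \ref{main} gives (i).

If the integral converges, then $a_-(s)\le Cs$, so $\int^\infty ds/a_-=\infty$. Theorems \ref{neg} and \ref{local} give (ii).
\end{proof}

\end{document}
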